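# Cancellation-free Constraints from the Muon Magnetic Moment in General Gauge Mediation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive constraints from the muon anomalous magnetic moment on general gauge mediation (GGM) for arbitrary correlation function ratios and messenger scales. A measurement that agrees with the standard model excludes a spectrum only if the superpartner loops do not cancel, so a lower bound on their sum is needed. We prove such a bound for the leading, $\tan\beta$-enhanced one-loop contribution. For bino and wino masses of equal sign, no cancellation is possible when $|\mu|^2\ge m_L^2+\max(M_1^2-m_R^2,0)$. The coefficient of $m_L^2$ cannot be lowered, even within GGM. Electroweak symmetry breaking turns this threshold into a condition on the pseudoscalar Higgs mass, and into an explicit cone of correlation function ratios. Three previously scanned ratios are treated analytically, and a separate bound is given for arbitrary gaugino phases.

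## 1. Introduction

Gauge mediation transmits supersymmetry (SUSY) breaking to the superpartners without new sources of flavor violation [1]. Its model-independent form, general gauge mediation (GGM), describes the soft masses by six hidden-sector correlation functions [2]. Weakly coupled messenger models realize all of this parameter space [3], so restrictions on the ratios of these functions must come from experiment.

Low-energy observables were studied for fixed ratios in [4]. Thalapillil [5] scanned three ratios, with $\tan\beta=10$ and messengers at the unification scale. He found that $(g-2)_\mu$ and flavor physics exclude regions whose shape depends on the ratios. Knapen, Redigolo and Shih [6] later solved the electroweak breaking, Higgs mass and tachyon constraints over the full space. The muon moment has also been revisited in particular messenger models [7].

The measured moment now agrees with the standard model (SM) prediction [8, 9]. Excluding a spectrum therefore requires a lower bound on the size of the SUSY contribution. Its use as an exclusion goes back at least to the numerical study [10], and recent work treats specific spectra [11].

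The obstacle to a general bound is that the loops come with both signs. Graesser and Thomas [12] noted that the loop with a right-handed smuon can exceed the chargino loop. Masina and Savoy [13] discussed its destructive interference with the pure bino loop, gave large-$\mu$ approximations, and located the cancellation approximately for flavor-violating decays. Bach, Park, Stöckinger and Stöckinger-Kim [14] mapped the regions of dominance numerically. We know of no proven threshold for the cancellation, and no lower bound on the sum that covers all mass ratios.

We supply both and apply them to GGM. This extends the $(g-2)_\mu$ constraint of [5] from three scanned planes to arbitrary ratios and messenger scales. No scan is used, and the numbers we derive are evaluations of closed formulas.

The next two subsections fix notation. Section 2 collects the observables, section 3 contains the bounds and their consequences, and section 4 is a summary. The renormalization group (RG) calculations are in the appendices.

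### 1.1 The MSSM and NMSSM

We use the conventions of [15] for the minimal supersymmetric standard model (MSSM), with $B\mu>0$, $\tan\beta>1$ and $g'^2=\frac35g_1^2$. Let $m_L$ and $m_R$ be the smuon soft masses. At the superpartner scale $Q$ we abbreviate

$$X=|M_1|^2,\quad W=|M_2|^2,\quad U=|\mu|^2,\quad L=m_L^2,\quad R=m_R^2, \tag{1.1}$$

all of which are taken positive. The threshold that will appear is

$$U_0=L+\delta,\qquad \delta=\max(X-R,0). \tag{1.2}$$

In the next-to-minimal model (NMSSM) the singlino reaches the muon line only through higgsino mixing, which costs further powers of the electroweak scale. Inequalities involving only the masses (1.1) therefore also hold for the NMSSM superpartner loops, with $\mu\to\mu_{\rm eff}$. Loops of light singlet scalars would have to be added separately.

### 1.2 General gauge mediation

Hats denote values at the messenger scale $M_m$. With no Fayet–Iliopoulos term, the boundary conditions are [2]

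$$\hat M_r=\hat g_r^2M_s\tilde B_r,\qquad \hat m_f^2=\sum_r\mathcal C_2(f|r)\,\hat S_r,\qquad \hat S_r=\hat g_r^4M_s^2\tilde A_r . \tag{1.3}$$

Here $M_s$ is a reference scale and $\mathcal C_2$ is the quadratic Casimir. The trilinear terms vanish at $M_m$, and the Higgs soft masses equal the slepton doublet mass there. As in [5], $\tan\beta$ is an input and ratios are written $(\tilde B_1:\tilde B_2:\tilde B_3\,|\,\tilde A_1:\tilde A_2:\tilde A_3)$.

Let $x_r=g_r^2/\hat g_r^2$ and $b_r=(\frac{33}5,1,-3)$. One-loop running gives $M_r=x_r\hat M_r$ and

$$L=\tfrac34S_2+\tfrac3{20}S_1,\qquad R=\tfrac35S_1,\qquad S_r=\hat S_r+\frac2{b_r}(1-x_r^2)|\hat M_r|^2 . \tag{1.4}$$

In particular $M_2/M_1$ has the phase of $\tilde B_2/\tilde B_1$.

## 2. Low-energy observables and constraints

### 2.1 Anomalous magnetic moment of the muon

With the lattice value of the hadronic vacuum polarization, experiment exceeds the SM prediction by $38(63)\times10^{-11}$ [9]. At $2\sigma$ the SUSY contribution $a_\mu$ must satisfy

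$$-88\times10^{-11}<a_\mu<164\times10^{-11}. \tag{2.1}$$

At leading order in $M_Z^2/M_{\rm SUSY}^2$ and $1/\tan\beta$, five mass-insertion diagrams contribute [16]. We take their sum from eqs. (16) and (17) of [14] and write the loop functions with a Feynman parameter. Then $a_\mu={\rm Re}\,\mathcal A$, where

$$\mathcal A=\kappa\,\mu\left(g_2^2M_2F_W+g'^2M_1F_B\right),\qquad \kappa=\frac{m_\mu^2\tan\beta}{16\pi^2}. \tag{2.2}$$

With $D_{ac}=za+(1-z)c$, the functions are

$$F_W=\int_0^1\frac{z^2(3z-1)\,dz}{D_{WL}D_{UL}},\qquad n(a,b;c)=\int_0^1\frac{z^2(1-z)\,dz}{D_{ac}D_{bc}}, \tag{2.3}$$

$$F_B=2n(L,R;X)-2n(X,U;R)+n(X,U;L). \tag{2.4}$$

The first term of $F_B$ is the pure bino loop. The other two are the bino–higgsino loops with a right-handed and a left-handed smuon.

All inequalities below refer to (2.2). We do not bound the subleading terms or higher loops. Resummation of the $\tan\beta$-enhanced corrections to the muon Yukawa coupling multiplies (2.2) by a common factor [17] and does not move its zeros.

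### 2.2 Electric dipole moment, flavor and collider bounds

Selectrons and smuons are degenerate in GGM, so the one-loop electron electric dipole moment is $|d_e|=e\,m_e|{\rm Im}\,\mathcal A|/2m_\mu^2$. The limit $|d_e|<4.1\times10^{-30}\,e\,$cm [18] gives $|{\rm Im}\,\mathcal A|<10^{-14}$, barring a cancellation against higher loops. Under that proviso, a lower bound on $|\mathcal A|$ is in practice a lower bound on $|a_\mu|$.

We do not recompute the flavor observables. They and the collider searches enter only through a lower limit on the pseudoscalar mass $m_A$. For example, the $\tau\tau$ search excludes $m_A=1.5$ TeV for $\tan\beta>21$ in the $M_h^{125}$ benchmark [19]. This limit depends on the decay modes that are open.

## 3. Analysis

### 3.1 Strategy and bounds on the loop functions

The negative term of (2.4) cannot in general be absorbed by the wino loop, since $M_2/M_1$ is arbitrary. We compare it with the pure bino loop instead, using a representation in which the two have a common denominator.

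**A symmetric representation.** Define

$$h(a,c)=\int_0^1\frac{z(1-z)\,dz}{D_{ac}}=\frac12\int_0^\infty\frac{s^2\,ds}{(s+a)^2(s+c)^2}. \tag{3.1}$$

The two forms agree because $A^{-2}C^{-2}=6\int_0^1 z(1-z)[zA+(1-z)C]^{-4}dz$ and $\int_0^\infty s^2(s+D)^{-4}ds=1/(3D)$. Taking a divided difference gives

$$n(a,b;c)=\frac{h(a,c)-h(b,c)}{b-a}=\frac12\int_0^\infty\frac{s^2(2s+a+b)\,ds}{(s+a)^2(s+b)^2(s+c)^2}. \tag{3.2}$$

We will use the elementary estimates

$$\frac1{3(a+c)}\le h(a,c)\le\frac1{2(a+c)},\qquad \frac{25}{12(3a+2c)(3b+2c)}\le n(a,b;c)\le\frac{h(a,c)}b. \tag{3.3}$$

A product of reciprocals of positive linear functions of $z$ is convex. The two lower bounds are therefore Jensen's inequality for the weights $z(1-z)$ and $z^2(1-z)$, whose means are $\frac12$ and $\frac35$. The upper bound on $h$ follows from $D_{ac}D_{ca}-z(1-z)(a+c)^2=ac(1-2z)^2\ge0$. The upper bound on $n$ follows from $D_{bc}\ge zb$.

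**The bino loops.** Put $l=s+L$, $r=s+R$, $x=s+X$ and $v=s+U_0=l+\delta$. Equation (3.2) gives

$$2n(L,R;X)-2n(X,U_0;R)=\int_0^\infty\frac{s^2P\,ds}{l^2r^2x^2v^2},\qquad P=(l+r)v^2-(x+v)l^2. \tag{3.4}$$

If $X\le R$, then $v=l$ and $P=(R-X)l^2$. If $X>R$, then $x=r+\delta$ and $P=2\delta lr+\delta^2(l+r)$. In both cases $P\ge0$ at every loop momentum. Hence

$$F_B\ge n(X,U;L)+2\left[n(X,U_0;R)-n(X,U;R)\right]=n(X,U;L)+2(U-U_0)\,q, \tag{3.5}$$

where

$$q=\int_0^1\frac{z^3(1-z)\,dz}{D_{XR}D_{UR}D_{U_0R}}.$$

The weight $z^3(1-z)$ has integral $\frac1{20}$ and mean $\frac23$, so Jensen's inequality bounds $q$ from below. The inequality $D_{UR}D_{U_0R}\ge z^2UU_0$ and (3.3) bound it from above:

$$\frac{27}{20(2X+R)(2U+R)(2U_0+R)}\le q\le\frac1{2(X+R)UU_0}. \tag{3.6}$$

**The wino loops.** The weight in $F_W$ changes sign, so Jensen's inequality does not apply directly. Set $z=1/(1+t)$ and $f(t)=[(W+tL)(U+tL)]^{-1}$. An integration by parts gives

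$$F_W=\int_0^\infty\frac{(2-t)f(t)}{(1+t)^3}\,dt=\int_0^\infty N(t)\,[-f'(t)]\,dt,\qquad N(t)=\frac12+\frac{2t-1}{2(1+t)^2}\ge0.$$

Let $E(t)=N(t)$ for $t<\frac15$ and $E(t)=N(t)-\frac12$ for $t>\frac15$. Then $E$ is negative only for $\frac15<t<\frac12$. Since $-f'$ is positive and decreasing,

$$F_W-\tfrac12f(\tfrac15)=\int_0^\infty E\,(-f')\,dt\ge-f'(\tfrac15)\int_0^{1/2}E\,dt=-f'(\tfrac15)\left(\ln\tfrac32-\tfrac25\right)>0.$$

For an upper bound we use $3z-1\le2z$ and $D_{UL}\ge zU$, which give $F_W\le(2/U)\int_0^1z^2dz/D_{WL}$. This shows that $M_2F_W\to0$ as $M_2\to0$. Inserting $D_{WL}\ge2\sqrt{z(1-z)WL}$ completes the pair

$$\frac1{2(W+L/5)(U+L/5)}<F_W\le\frac{3\pi}{8|M_2|m_LU}. \tag{3.7}$$

### 3.2 Features of the parameter space

Until the last result we take real parameters with $\tilde B_1\tilde B_2>0$. Combining (3.3) and (3.5)–(3.7) in (2.2) gives our main inequality.

**Result 1 (lower bound).** *For all values of the five masses,*

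$${\rm sign}(\mu M_1)\,a_\mu>T_W+T_B, \tag{3.8}$$

*where*

$$T_W=\frac{\kappa g_2^2|M_2\mu|}{2(W+L/5)(U+L/5)},\qquad T_B=\kappa g'^2|M_1\mu|\left[\frac{25}{12(3X+2L)(3U+2L)}+\Phi\right],$$

$$\Phi=\begin{cases}\dfrac{27\,(U-U_0)}{10(2X+R)(2U+R)(2U_0+R)}, & U\ge U_0,\\[3mm] -\dfrac{U_0-U}{(X+R)UU_0}, & U<U_0.\end{cases}$$

*For $U\ge U_0$ both $T_W$ and $T_B$ are positive. Then $a_\mu$ has the sign of $\mu M_1$, whatever the ratio $\tilde B_2/\tilde B_1>0$.*

For $U\ge U_0$ each term alone gives a valid exclusion. We use $\alpha_2=0.033$ and $\alpha'=0.010$ in the numerical values below. The wino term and (2.1) require

$$\frac{(M_2^2+m_L^2/5)(\mu^2+m_L^2/5)}{|M_2\mu|}>\tan\beta\times\begin{cases}(94\ {\rm GeV})^2,&\mu M_2>0,\\(129\ {\rm GeV})^2,&\mu M_2<0.\end{cases} \tag{3.9}$$

The bound loses little on the two MSSM benchmarks of [5]. We read approximate parameters from the spectra listed there, with masses in GeV and $\tan\beta=10$. The last column includes effects beyond (2.2), so the comparison is indicative.

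| Ratio | $M_1$ | $M_2$ | $\mu$ | $m_L$ | $m_R$ | $10^{11}(T_W+T_B)$ | $10^{11}a_\mu$ in [5] |
|---|---|---|---|---|---|---|---|
| $(1{:}1{:}1\vert1{:}1{:}1)$ | 164 | 308 | 533 | 274 | 156 | 132 | 139 |
| $(1{:}3{:}3\vert1{:}3{:}3)$ | 167 | 981 | 1391 | 765 | 150 | 30 | 34.9 |

The threshold $U_0$ is not an artifact of our estimates.

**Result 2 (sharpness).** *If $L>7R+6X$, then $F_B$ has exactly one zero $U_c$ as a function of $U$, and*

$$L-4R-2X<U_c<U_0. \tag{3.10}$$

*For $U\ge U_c$ the sign of $a_\mu$ is that of $\mu M_1$ for every $M_2/M_1>0$. For $U<U_c$ the sign is reversed when $M_2/M_1$ is small enough.*

*Moreover, take $\tan\beta>\sqrt2$ and neglect $y_b$ and $y_\tau$. For every $\theta<1$ and every messenger scale there are GGM points with $\tilde A_r\ge0$, $\tilde B_r>0$, $U>\theta U_0$ and $a_\mu=0$.*

To see this, use (3.2) to write the $U$-dependent part of $F_B$ as

$$-\int_0^\infty\frac{s^2}{x^2}\left[\frac1{s+U}+\frac x{(s+U)^2}\right]\left[\frac1{r^2}-\frac1{2l^2}\right]ds.$$

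This increases strictly with $U$ when $L\ge R$. By (3.5), $F_B>0$ at $U_0$.

Next let $H=h(X,R)$. The difference quotients in (3.2) give

$$F_B=\frac{2[H-h(L,X)]}{L-R}-\frac{2[H-h(U,R)]}{U-X}+\frac{h(L,X)-h(U,L)}{U-X}.$$

At $U=L-4R-2X$ the hypothesis implies $U-X>(L-R)/2$. The coefficient of $h(L,X)$ is then negative, and $h(U,R)\le1/(2U)<1/(L-R)$. Therefore

$$F_B<\frac{2H(U-X-L+R)+2}{(L-R)(U-X)}=\frac{2-6H(X+R)}{(L-R)(U-X)}\le0,$$

where the last step is (3.3). This proves (3.10). The statements about the sign follow because $F_W>0$, and because $M_2F_W\to0$ as $M_2\to0$.

For the GGM points, take $\tilde A_1=0$ and small $\tilde B_r$. Fix $\tilde A_2$ large enough that $M_Z$ is negligible, so that $X,R\ll L$. Equations (A.3) and (A.4) show that raising $\tilde A_3$ from zero makes $U/L$ sweep every value above $1/(\tan^2\beta-1)$.

Choose such a value between $\theta$ and 1. For small $\tilde B_1$ we then have $U>\theta U_0$ and $F_B<0$. For still smaller $\tilde B_2$, $a_\mu$ has the reversed sign. Raising $\tilde A_3$ further changes only $U$ among the masses (1.1). The sign is restored by the time $U=U_0$, so $a_\mu$ vanishes on the way.

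In GGM, $\mu$ is tied to the other masses by electroweak breaking. The relation $m_A^2\approx m_L^2+\mu^2$ was obtained in [6] with the bottom and tau Yukawa couplings neglected. Appendix A shows that it survives as an inequality when they are kept.

**Result 3 (all ratios and messenger scales).** *Assume one-loop running, tree-level minimization, and no tachyonic sfermion between $Q$ and $M_m$. Then $U\ge U_A\equiv m_A^2\sin^2\beta-L$. If*

$$m_A^2\sin^2\beta\ge2m_L^2+\max(M_1^2-m_R^2,0), \tag{3.11}$$

*no cancellation occurs, and*

$$|a_\mu|>\frac{27\,\kappa g'^2|M_1|\sqrt{U_A}\,(U_A-U_0)}{10(2X+R)(2U_A+R)(2U_0+R)}. \tag{3.12}$$

Indeed, (3.11) says that $U_A\ge U_0$. Since $|\mu|\Phi$ increases with $U$ above $U_0$, we may replace $U$ by $U_A$ in that term of (3.8) and drop the other terms. When $y_b$ and $y_\tau$ are negligible, $U=U_A+\mathcal O(M_Z^2)$. Result 2 then shows that the factor 2 in (3.11) is optimal.

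The bound (3.12) does not involve $\mu$, the wino mass, the colored sector or the messenger scale. If $m_A\sin\beta\ge1.5$ TeV and $m_R\ge|M_1|$, a cancellation requires $m_L>1.06$ TeV.

As a further example take $\tan\beta=40$, $m_A\ge1.5$ TeV and $|M_1|=m_L=m_R=m$. The right side of (3.12) is at least $166\times10^{-11}$ at $m=350$ GeV and grows as $m$ decreases. At this order, (2.1) therefore excludes $m\lesssim350$ GeV for every $\tilde B_2/\tilde B_1>0$. Direct searches and stau vacuum stability [20] can be stronger at a given point, and we have not imposed them.

The threshold can also be expressed through the correlation functions themselves. For this we neglect $y_b$ and $y_\tau$, take $\tilde A_r\ge0$, and assume $y_t^2\ge g_3^2/2$ during the running. The ratio $y_t^2/g_3^2$ is about 0.65 at a few TeV and falls to about 0.5 near unification.

**Result 4 (a cone of ratios).** *Under these assumptions, and for any messenger scale, $U\ge U_0$ whenever*

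$$\frac{x_3-1}{2x_3}\left(\tfrac83\hat S_3+\tfrac32\hat S_2+\tfrac{13}{30}\hat S_1\right)+\frac{8(x_3-1)^2(x_3+2)}{27x_3}|\hat M_3|^2\ge2L+\delta+\tfrac12M_Z^2. \tag{3.13}$$

This is derived in appendix A. For messengers at the unification scale we adopt the representative value $x_3=2$, for which $x_2=\frac67$ and $x_1=\frac{10}{21}$. Equation (1.4) then gives $\delta\le\frac{38}{441}\hat M_1^2$. Dropping $M_Z^2$, condition (3.13) follows from

$$\tfrac23\tilde A_3+\tfrac{16}{27}\tilde B_3^2\ge\tfrac98\tilde A_2+\tfrac{23}{120}\tilde A_1+\tfrac{39}{49}\tilde B_2^2+\tfrac{23}{147}\tilde B_1^2. \tag{3.14}$$

The entire $(\tilde B_1,\tilde A_1)$ plane is thus free of cancellations for every set of ratios with

$$\tilde A_3\ge1.69\,\tilde A_2+0.29\,\tilde A_1,\qquad \tilde B_3^2\ge1.35\,\tilde B_2^2+0.27\,\tilde B_1^2. \tag{3.15}$$

The ratios $(1{:}\mathcal K{:}\mathcal K\,|\,1{:}\mathcal K{:}\mathcal K)$ with $\mathcal K=\frac13,1,3$, scanned in [5], lie outside this cone. They are covered by the branch $U<U_0$ of Result 1. With the additional assumption $y_t^2\le\frac34g_3^2$, appendix B shows that throughout all three planes

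$${\rm sign}(\mu M_1)\,a_\mu>\tfrac14T_W. \tag{3.16}$$

Finally we allow general phases. For real masses with $M_1M_2<0$, $a_\mu$ always has a zero as $\mu$ is varied. As $U\to0$, $F_W$ diverges logarithmically while $F_B$ stays finite. As $U\to\infty$, $F_W\to0$ while $F_B\to2n(L,R;X)>0$. Such zeros are nevertheless confined to a bounded range of $\mu$.

**Result 5 (arbitrary phases).** *For all complex $M_1$, $M_2$ and $\mu$,*

$$|\mathcal A|\ge\kappa\left[\frac{25\,g'^2|M_1\mu|}{6(3L+2X)(3R+2X)}-\frac1{|\mu|}\left(\frac{g'^2|M_1|}{X+R}+\frac{3\pi g_2^2}{8m_L}\right)\right]. \tag{3.17}$$

This follows from the triangle inequality in (2.2), with $F_B\ge2n(L,R;X)-2n(X,U;R)$ and the bounds (3.3) and (3.7). The right side is independent of $M_2$ and increases with $|\mu|$, so $\sqrt{U_A}$ may again replace $|\mu|$ when $U_A>0$. For $|M_1|=m_L=m_R=m$ it is positive once $|\mu|\gtrsim5.2\,m$. By section 2.2, a choice of phases cannot then hide the amplitude from both $a_\mu$ and $d_e$.

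## 4. Summary

We have obtained $(g-2)_\mu$ constraints on GGM that do not require a choice of correlation function ratios. For the leading one-loop amplitude the findings are as follows.

- For $\tilde B_1\tilde B_2>0$, the total contribution obeys the rational lower bound (3.8) for all masses.
- No cancellation occurs for $|\mu|^2\ge m_L^2+\max(M_1^2-m_R^2,0)$. For a heavy left-handed smuon the true threshold lies in the window (3.10), and GGM has exact zeros arbitrarily close to $|\mu|=m_L$.
- Electroweak breaking converts the threshold into the condition (3.11) on $m_A$. The resulting bound (3.12) holds for every messenger scale.
- The ratios in the cone (3.15), and the three ratios of [5], are free of cancellations over their whole planes, under the stated assumptions on the running.
- For arbitrary phases, (3.17) bounds the amplitude that $a_\mu$ and $d_e$ measure together.

The flavor observables, the Higgs mass and the identity of the next-to-lightest superpartner, also studied in [5], are not treated here.

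## Appendix A. One-loop renormalization group solutions

We use the one-loop equations of [15], with a prime denoting $d/dt$ and $t=\ln(M_m/Q)$. The trace ${\rm Tr}(Ym^2)$ vanishes at $M_m$ and stays zero.

### A.1 The down-type Higgs mass

The gauge terms cancel in $d=L-m_{H_d}^2$, which starts at $d(0)=0$ and obeys

$$8\pi^2d'=3y_b^2\left(m_{Q_3}^2+m_{D_3}^2+m_{H_d}^2+|A_b|^2\right)+y_\tau^2\left(m_{L_3}^2+m_{E_3}^2+m_{H_d}^2+|A_\tau|^2\right).$$

Without tachyonic sfermions, each bracket is at least $m_{H_d}^2=L-d\ge-d$. Hence $8\pi^2d'\ge-(3y_b^2+y_\tau^2)d$, and an integrating factor gives $d\ge0$. The minimization condition then yields

$$U=m_A^2\sin^2\beta-\tfrac12M_Z^2\cos2\beta-m_{H_d}^2\ge m_A^2\sin^2\beta-L. \tag{A.1}$$

### A.2 The up-type Higgs mass

We now neglect $y_b$ and $y_\tau$. The system can be solved by quadratures [21], and we put the solution in a form suited to bounds. Define $\Delta=L-m_{H_u}^2$, $k=6y_t^2/8\pi^2$, and

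$$\Sigma=\tfrac83S_3+\tfrac32S_2+\tfrac{13}{30}S_1,\qquad a=\tfrac{16}9(x_3-1)\hat M_3+3(1-x_2)\hat M_2+\tfrac{13}{99}(1-x_1)\hat M_1.$$

The RG equations become

$$2\Delta'=k\left(\Sigma-2\Delta+|A_t|^2\right),\qquad A_t'=-a'-kA_t. \tag{A.2}$$

Let $T$ be the final value of $t$. Introduce the measure $d\pi=k(t)\exp(-\int_t^Tk)\,dt$ on $[0,T]$, with total mass $\rho=1-\exp(-\int_0^Tk)<1$. Differentiation with respect to $T$ verifies that $A_t=-a+\int a\,d\pi$ and

$$2\Delta=\int\left(\Sigma+|a|^2\right)d\pi-\left|\int a\,d\pi\right|^2\ge\int\left[\Sigma+(1-\rho)|a|^2\right]d\pi. \tag{A.3}$$

The inequality is Cauchy–Schwarz. For $\tilde B_r\to0$ and $\tilde A_1=0$, the equality reduces to $\Delta=\rho(L+\frac43\hat S_3)$. Minimization of the Higgs potential gives

$$U=\frac{\tan^2\beta}{\tan^2\beta-1}\,\Delta-L-\tfrac12M_Z^2. \tag{A.4}$$

For a nonnegative, nondecreasing function $F$, integration by parts gives

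$$\int F\,d\pi=\rho F(0)+\int_0^TF'(t)\left(1-e^{-\int_t^Tk}\right)dt,$$

which increases with $k$. The assumption $y_t^2\ge g_3^2/2$ means $k\ge(\ln x_3)'$. Using $x=x_3(t)$ as the variable, we obtain

$$\int F\,d\pi\ge\frac1{x_3}\int_1^{x_3}F\,dx. \tag{A.5}$$

For $\tilde A_r\ge0$ we apply this to $\Sigma(0)+\frac{16}9(x^2-1)|\hat M_3|^2$, which is a lower bound on $\Sigma$. It follows that $\Delta$ is at least the left side of (3.13). Equation (A.4) then proves Result 4.

## Appendix B. The ratios $(1{:}\mathcal K{:}\mathcal K\,|\,1{:}\mathcal K{:}\mathcal K)$

We take unified couplings at $M_m$, $x_3=2$, $\tilde B_r>0$ and $\frac12\le y_t^2/g_3^2\le\frac34$, and neglect $M_Z^2$. Then $1-\rho\ge2^{-3/2}$.

Along the flow, $1-x_2=(x-1)/(4x-1)\ge(x-1)/7$ and $x_2\ge\frac67$. Consequently

$$S_2\ge\hat S_2+\tfrac{26}{49}(x-1)\hat M_2^2,\qquad a\ge\tfrac{139}{63}(x-1)\,\mathcal K\hat M_1 .$$

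Write $(p,p')$ for $p\,\hat S_1+p'\hat M_1^2$. By (A.3) and (A.5), the second component of $\Delta$ is at least

$$\left[\tfrac{16}{27}+\tfrac{39}{392}+\tfrac1{12}\,2^{-3/2}\left(\tfrac{139}{63}\right)^2\right]\mathcal K^2>0.835\,\mathcal K^2.$$

Together with (1.4) and (A.4), this gives

$$L=\left(\tfrac34\mathcal K+\tfrac3{20},\ \tfrac{39}{98}\mathcal K^2+\tfrac{31}{882}\right),\qquad U\ge\left(\tfrac{7\mathcal K-1}{24},\ 0.43\,\mathcal K^2-0.036\right),$$

$$X+R=\left(\tfrac35,\tfrac{162}{441}\right),\qquad W=\left(0,\tfrac{36}{49}\mathcal K^2\right),\qquad U_0\le L+\left(0,\tfrac{38}{441}\right).$$

Also $g_2^2M_2/g'^2M_1=5.4\,\mathcal K$.

Only the case $U<U_0$ needs checking. There the size of the negative term in $T_B$, divided by $T_W$, is

$$\mathcal R=\frac{2CG}{5.4\,\mathcal K},\qquad C=1+\frac L{5U},\qquad G=\frac{(W+L/5)(U_0-U)}{(X+R)\,U_0}.$$

This increases when $U$ is lowered or $U_0$ is raised, so the bounds above may be inserted. A ratio of polynomials in $\hat S_1$ and $\hat M_1^2$ with nonnegative coefficients is at most the largest ratio of corresponding coefficients. For $\mathcal K=\frac13$ it suffices to use $(U_0-U)/U_0\le1$, and for $\mathcal K=3$ we use $U_0-U\le(1.567,0)$. The results are:

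| $\mathcal K$ | $U\ge$ | $U_0\le$ | $W+L/5\le$ | $C\le$ | $G\le$ | $\mathcal R\le$ |
|---|---|---|---|---|---|---|
| $1/3$ | $(0.0555,\,0.0117)$ | $(0.4,\,0.166)$ | $(0.08,\,0.098)$ | 2.45 | 0.27 | 0.74 |
| $1$ | $(0.25,\,0.394)$ | $(0.9,\,0.52)$ | $(0.18,\,0.822)$ | 1.72 | 0.87 | 0.56 |
| $3$ | $(0.833,\,3.83)$ | $(2.4,\,3.71)$ | $(0.48,\,7.34)$ | 1.58 | 3.71 | 0.73 |

In each case $\mathcal R<\frac34$ for all $\tilde A_1\ge0$ and $\tilde B_1>0$, which proves (3.16).
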